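# Non-normality and the size of tolerable perturbations in synchronized networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** A directed network can pass the master stability test and still be desynchronized by very small perturbations. Fish and Bollt proposed, on numerical evidence, that a scalar called Laplacian pseudospectral resilience (LPR) ranks optimal networks by their tolerance to such perturbations. We replace this proposal with theorems about the nonlinear equations, valid for steady, periodic and chaotic oscillators that follow a leader. A family of networks of bounded weighted in-degree tolerates perturbations of a fixed size if the master stability function is negative on its limiting pseudospectrum, and fails to do so if that function is positive anywhere on this set. The basin radius is at least a constant times the square of a pseudospectral margin, and the exponent two is sharp. For translation-invariant feedforward optimal networks we find the exact exponential rate at which the tolerable perturbation shrinks with network size, in both the worst and a random direction. Finally, we prove that LPR can misorder networks whose basins differ exponentially, and that no function of the Laplacian alone orders optimal networks correctly for all node dynamics.

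> The master stability function (MSF) decides whether infinitesimal disturbances of a synchronized network die out. It is ordinarily evaluated only at the Laplacian eigenvalues. Its values elsewhere in the complex plane turn out to determine how large a disturbance the network can absorb without a visible loss of synchrony. For a long directed chain, each added node multiplies the tolerable amplitude, asymptotically, by the distance from the normalized eigenvalue to the unstable region of the MSF, whenever that distance is below one.

## I. Introduction

The MSF of Pecora and Carroll [1] reduces linear stability of synchronization to a test on Laplacian eigenvalues. Nishikawa and Motter [2] called a network *optimal* when its nonzero eigenvalues coincide. Such networks are usually non-normal, and simulations indicate that their basins can be small [3–5].

The role of pseudospectra in this effect has been disputed. Muolo et al. [4] used them to explain the loss of synchrony. Nishikawa, Motter and Pecora [6] replied that pseudospectra describe changes of network structure and are not suited to perturbations of the state. Fish and Bollt [7] then introduced LPR, and concluded from simulations that the best optimal network is the one that minimizes it. More recently, Dieci, Elia and Pugliese [8] bounded linear transients in terms of Jordan block size and minimized that size over banded optimal networks.

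Several related ideas come from other work:

- Pereira et al. [9] gave sufficient conditions for nonlinear synchronization of directed networks.
- In shear flows, resolvent estimates give lower bounds on transition thresholds [10], and nonlinear feedback can push a threshold far below the reciprocal of the linear gain [11].
- In open flows, linear spatial amplification is described by convective and chronotopic Lyapunov exponents [12–14]. The rate in our Theorem 3 is the one that this linear theory suggests.

To our knowledge, matching upper and lower bounds for the *nonlinear* synchronization threshold have not been proved. We prove such bounds here from the ordinary MSF of a typical orbit, with no uniform hyperbolicity assumption. The main tool is Lemma 3, a weighted and nonuniform version of the classical argument that linear instability implies nonlinear instability [15]. It applies to networks that are linearly stable, with constants independent of their size. Proofs are in the appendices.

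## II. An Example

Consider the cubic system

$$\dot y_i=y_i^3-\rho y_i+h(Ny)_i,\qquad i=1,\dots,n. \tag{1}$$

It describes $n$ units with vector field $x^3+(h-\rho)x$, diffusively coupled with strength $h$ and following a leader at rest at $0$. Unit $i$ receives weight $N_{ij}$ from unit $j$, and the leader supplies the remainder of a total weight of one.

Let $S$ be the shift, $(Sy)_1=0$ and $(Sy)_i=y_{i-1}$, and take

$$N_1=\tfrac34S,\qquad N_2=\tfrac12(S+S^2). \tag{2}$$

Both networks are optimal and have nonnegative weights. Their eigenvalues and Jordan forms agree.

For $(h,\rho)=(1,7/8)$, the first network has a basin containing a cube of fixed side, while the second has exponentially small basin stability. For $(h,\rho)=(-1,5/8)$, the two networks trade places (Theorem 4). Any correct measure of resilience must therefore combine the network with the node dynamics.

## III. Synchronization and Finite Perturbations

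We study

$$\dot x_i=f(x_i)-\sum_{j=0}^nL_{ij}Hx_j,\qquad x_i\in\mathbb R^d,\quad i=0,\dots,n. \tag{3}$$

Here $f$ is $C^2$, the real matrix $H$ includes the coupling strength, and $L$ has zero row sums. The weights $-L_{ij}$, $i\ne j$, may have either sign unless we say otherwise.

Except in Proposition 2, node $0$ is a *leader*, meaning that its row of $L$ vanishes. This covers all hierarchical optimal networks [2] and the star-to-chain family of [7]. Let $B$ be $L$ with row and column $0$ deleted. With $s=x_0$ and $y_i=x_i-s$,

$$\dot y=\big(I\otimes Df(s(t))-B\otimes H\big)y+q. \tag{4}$$

The leader moves on a compact invariant set $K$ carrying an ergodic invariant probability measure $\mu$. There is $b>0$ such that $|q_i|\le b|y_i|^2$ whenever $|y_i|\le1$.

We write $|\cdot|$ for the Euclidean norm at one node and its operator norm. We set $\|y\|=\max_i|y_i|$ and use the induced norm for network matrices.

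Let $\Phi_z(t,\tau)$ be the propagator of $\dot\xi=[Df(s(t))-zH]\xi$. The MSF is

$$\Lambda(z)=\lim_{t\to\infty}t^{-1}\log|\Phi_z(t,0)|,\qquad z\in\mathbb C.$$

For each $z$ the limit exists and is constant for $\mu$-almost every $s(0)$ [16]. The function $\Lambda$ is upper semicontinuous (Appendix A).

Fix an error tolerance $\eta\in(0,1]$. Call $y(0)$ **safe** if $\|y(t)\|\le\eta$ for all $t\ge0$ and $y(t)\to0$. Define the **resilience radius** and its directional version by

$$R_\eta(L)=\sup\{\delta:\text{every }y(0)\text{ with }\|y(0)\|\le\delta\text{ is safe}\},$$

$$R_\eta(L;v)=\sup\{\delta:\theta v/\|v\|\text{ is safe for all }0\le\theta\le\delta\}.$$

Both are nondecreasing in $\eta$, and $R_\eta(L)\le R_\eta(L;v)\le\eta$.

A lower bound on $R_\eta$ gives a ball inside the basin of attraction. An upper bound gives an excursion of size $\eta$, as in the notion of survivability [17]. The MSF alone cannot give an upper bound on the basin itself, since a stable linear system has a global basin.

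Statements below hold for $\mu$-almost every $s(0)$. Constants may depend on $f,H,\mu,s(0)$ and the data fixed in each statement. They never depend on $n$ or on the individual network.

## IV. Laplacian Pseudospectra

Set $\epsilon_L(z)=\|(zI-B)^{-1}\|^{-1}$, with value $0$ at eigenvalues. Its sublevel sets are the pseudospectra of $B$ [18]. If the Euclidean norm were used, they would be the Laplacian pseudospectra of $L^T$ in the sense of [7].

For a family $\mathcal F$ of networks with $\sup_{\mathcal F}\|B\|<\infty$, define the **limiting pseudospectrum** and its exponent by

$$\Sigma_{\mathcal F}=\Big\{z:\inf_{L\in\mathcal F}\epsilon_L(z)=0\Big\},\qquad \Lambda_{\mathcal F}=\max_{z\in\Sigma_{\mathcal F}}\Lambda(z).$$

This set contains all the eigenvalues. It is compact because each $\epsilon_L$ is 1-Lipschitz and $\epsilon_L(z)\ge|z|-\|B\|$.

**Theorem 1.**

*(a) Let $\Gamma$ be the piecewise smooth boundary of a bounded open set, with $\Lambda<0$ on $\Gamma$. There is $c>0$ such that every network whose matrix $B$ has its eigenvalues in that set satisfies*

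$$R_\eta(L)\ge c\,\epsilon\min(\eta,\epsilon),\qquad \epsilon=\min_{z\in\Gamma}\epsilon_L(z). \tag{5}$$

*(b) If $\Lambda_{\mathcal F}<0$, then $\inf_{\mathcal F}R_\eta>0$ for every $\eta$.*

*(c) If $\Lambda_{\mathcal F}>0$, there is $\eta_0>0$ such that $\inf_{\mathcal F}R_\eta=0$ for every $\eta\le\eta_0$.*

Thus, apart from the marginal case, pseudospectra decide whether tolerance to perturbations of the *state* survives as the network grows. The square in (5) cannot be improved.

**Proposition 1.** *For every $\sigma<2$ there are a scalar quadratic system, a circle $\Gamma$ as in Theorem 1(a), and optimal networks $L_n$ with $\|B\|\le2$ and one negative link, whose basin radius is $o(\epsilon^\sigma)$ as $n\to\infty$.*

The guarantee (5) extends to networks without a leader. For these, put $B_{ij}=L_{ij}-L_{0j}$ and keep $y_i=x_i-x_0$. Let

$$\Lambda_K(z)=\lim_{t\to\infty}t^{-1}\log\max_{s(0)\in K}|\Phi_z(t,0)|,$$

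which equals $\Lambda$ for an equilibrium or a periodic orbit.

**Proposition 2.** *Suppose that $K$ is asymptotically stable and $\Lambda_K<0$ on $\Gamma$, and fix $D$. Then (5) holds for every $x_0(0)\in K$ and every directed network with $\|L\|\le D$ and the eigenvalues of $B$ inside $\Gamma$.*

## V. Optimal Networks

Scale an optimal network so that its nonzero eigenvalue is $1$. Then $N=I-B$ is nilpotent. We assume that the master stability test is passed, $\Lambda(1)<0$, and define

$$\rho=\operatorname{dist}\big(1,\{z:\Lambda(z)\ge0\}\big),\qquad G_L(r)=\max_{m\ge0}\frac{\|N^m\|}{r^m}.$$

Call a network *layered* if its followers can be assigned integer levels so that $N_{ij}\ne0$ only when the level of $i$ exceeds that of $j$ by one. Links from the leader are unrestricted.

**Theorem 2.** *Let $0<r_-<\rho<r_+$. There are $c,C,\eta_0>0$ such that, for $\eta\le\eta_0$, every optimal network with nonnegative weights satisfies*

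$$R_\eta(L)\ge \frac{c\,\eta}{G_L(r_-)}.$$

*If the network is also layered, then*

$$R_\eta(L)\le \frac{C\eta}{G_L(r_+)}.$$

For layered networks, the dynamics therefore enters the scaling through the single number $\rho$. For an unweighted directed tree of depth $m$ and $r<1$, we have $G_L(r)=r^{1-m}$, regardless of the number of nodes. The network $N_2$ with $(h,\rho)=(-1,5/8)$ shows that the upper bound can fail without layering.

For translation-invariant networks we can drop both layering and positivity, and obtain an exact limit at fixed $\eta$. Let $P$ be a real polynomial with $P(0)=0$. Let $L_n$ be the optimal network with $n$ followers and $N=P(S)$, and put

$$\varrho_P=\inf\{|\zeta|:\Lambda(1-P(\zeta))\ge0\}\in(0,\infty].$$

Let $v_1,v_2,\dots$ be independent standard Gaussian vectors in $\mathbb R^d$, and write $v^{(n)}=(v_1,\dots,v_n)$.

**Theorem 3.** *If $\varrho_P>1$, then $\inf_nR_\eta(L_n)>0$ for every $\eta$. If $\varrho_P\le1$, there is $\eta_0>0$ such that, almost surely, for every $\eta\le\eta_0$,*

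$$\lim_{n\to\infty}R_\eta(L_n)^{1/n}=\lim_{n\to\infty}R_\eta\big(L_n;v^{(n)}\big)^{1/n}=\varrho_P. \tag{6}$$

The family simulated in [7] interpolates between the directed chain ($\gamma=0$) and the directed star ($\gamma=1$). It has $P(\zeta)=(1-\gamma)\zeta$, so $\varrho_P=\rho/(1-\gamma)$. When $\rho<1$, Theorem 3 gives a transition at

$$\gamma_c=1-\rho.$$

Above $\gamma_c$, the resilience radius is bounded below independently of $n$. Below $\gamma_c$,

$$R_\eta(L_n)=\left(\frac{\rho}{1-\gamma}\right)^{n+o(n)}. \tag{7}$$

This agrees with the monotone trend in $\gamma$ reported in [7], and supplies a critical point and a rate. By Theorem 2, no optimal network with a leader and nonnegative weights has a worse exponential rate than the chain.

For chaotic oscillators $\Lambda(0)>0$, which forces $\rho<1$ (Appendix A). Long chains are then exponentially fragile for every coupling matrix $H$ that passes the master stability test.

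The case $H=kI$ is explicit. If $\lambda\ge0$ is the largest Lyapunov exponent of one oscillator and $k>\lambda$, then $\Lambda(z)=\lambda-k\operatorname{Re}z$. Hence $\rho=1-\lambda/k$ and $\gamma_c=\lambda/k$.

## VI. Laplacian Pseudospectral Resilience

In our normalization, LPR is computed as follows [7]. Take a Schur form with the zero eigenvalue first and delete its first row and column. Find the infimum of the real part over the Euclidean 1-pseudospectrum of the remaining block, and change its sign. LPR is the larger of the values obtained from $L$ and $L^T$. A smaller LPR is meant to indicate a more stable network.

For the chain, $\|L-I\|_2=\sqrt2$. Both pseudospectra therefore lie in $|z-1|\le1+\sqrt2$, and

$$\mathrm{LPR}(\text{chain})\le\sqrt2.$$

Now consider the *broom*, in which the leader drives one hub and the hub drives the other $n-1$ followers. The block obtained from $L^T$ is $B^T$. The matrix $N$ has rank one, with $N^2=0$ and $\|N\|_2=\beta=\sqrt{n-1}$. The singular values of $\begin{pmatrix}x&-\beta\\0&x\end{pmatrix}$ have product $x^2$ and difference $\beta$, so the smaller is below $1$ when $x^2<1+\beta$. Hence

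$$\mathrm{LPR}(\text{broom})\ge\sqrt{1+\sqrt{n-1}}-1.$$

LPR thus prefers the chain for every $n\ge25$. Yet by Theorem 2 the broom has a resilience radius bounded below, while the chain has radius $\rho^{n+o(n)}$ whenever $\rho<1$. Measuring perturbations in the Euclidean norm changes these radii by at most a factor $\sqrt n$.

The failure extends to true basin stability, and no other network score can repair it. For system (1), let $S_{\mathcal B}(\delta)$ be the fraction of the cube $[-\delta,\delta]^n$ that is attracted to $0$ [19].

**Theorem 4.** *There are $\delta_0,c,C>0$ such that, for all $n\ge3$ and $0<\delta\le\delta_0$, the basin stability of (1) is as follows.*

| Network | $(h,\rho)=(1,7/8)$ | $(h,\rho)=(-1,5/8)$ |
|---|---|---|
| $N_1$ | $1$ | $\le Ce^{-cn}/\delta$ |
| $N_2$ | $\le Ce^{-cn}/\delta$ | $1$ |
| chain | $\le Ce^{-cn}/\delta$ | $\le Ce^{-cn}/\delta$ |
| broom | $1$ | $1$ |

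*In particular, no real-valued function of $L$ orders optimal networks by basin stability for all $f$ and $H$.*

## VII. Conclusions

Tolerance to finite perturbations is governed by the MSF evaluated on the Laplacian pseudospectrum. This gives a size-independent stability test, a basin estimate with the best possible exponent, and the exact rate at which resilience decays in translation-invariant feedforward networks. Minimizing LPR is not a valid general design rule. For layered optimal networks with nonnegative weights, Theorem 2 shows that the quantity to keep small is $G_L(r)$ for $r$ near $\rho$.

Three questions remain open here: the marginal case $\Lambda_{\mathcal F}=0$, upper bounds for networks without a leader, and the eventual fate of an orbit after an excursion. The last depends on the global dynamics, and we settled it only in Theorem 4 and Proposition 1.

## Data Availability Statement

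This work is analytical. No data were generated and no simulations were run.

## Appendix A: The MSF as it relates to transient growth

Put $h_T(z,s(0))=T^{-1}\log|\Phi_z(T,0)|$. This function is continuous, and it is bounded uniformly in $T$ and $s(0)$ for $z$ in a compact set. It is subharmonic in $z$ because $\Phi_z$ is entire.

By the Furstenberg–Kesten theorem [16] and subadditivity, $\Lambda$ is the decreasing limit of $\int h_T\,d\mu$ along $T=2^j$. This gives the standard fact that $\Lambda$ is finite, upper semicontinuous and subharmonic.

**Lemma 1.** *Let $Z\subset\mathbb C$ be compact and let $\lambda>\max_Z\Lambda$. There are a constant $C$ and, for almost every $s(0)$, a continuous function $E(t)=e^{\lambda t+o(t)}$ with $E(0)=1$, such that*

$$|\Phi_z(t,\tau)|\le C\,E(t)/E(\tau)\qquad(z\in Z,\ 0\le\tau\le t).$$

*Proof.* Choose $\lambda'<\lambda$ and $a>0$ so that $\Lambda<\lambda'$ on the closed $a$-neighborhood $Z'$ of $Z$. The submean inequality gives

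$$\max_{Z}h_T(\cdot,s)\le\lambda'+\frac1{\pi a^2}\int_{Z'}\big(h_T(z,s)-\lambda'\big)_+\,d^2z.$$

The $\mu$-integral of the last term tends to zero by dominated convergence. Fix $T$ so that the continuous function $\varphi=\max_Zh_T$ has $\int\varphi\,d\mu<\lambda$.

Let $C_0$ bound $|Df(s)-zH|$ on $K\times Z$, so that $|\varphi|\le C_0$. Put $k=\max(0,\lfloor(t-\tau)/T\rfloor-1)$. For each $\theta\in[0,T]$, split $[\tau,t]$ into $k$ consecutive blocks of length $T$ starting at $\tau+\theta$, and a remainder of total length at most $2T$. Then

$$\log|\Phi_z(t,\tau)|\le2C_0T+T\sum_{j=0}^{k-1}\varphi\big(s(\tau+\theta+jT)\big).$$

Averaging over $\theta$ yields

$$\log|\Phi_z(t,\tau)|\le4C_0T+\int_\tau^t\varphi(s(t'))\,dt'.$$

Add a positive constant to $\varphi$ to make its mean $\lambda$, and set $E(t)=\exp\int_0^t\varphi(s(t'))\,dt'$. Birkhoff's theorem finishes the proof. ∎

Now assume $\Lambda(1)<0$. For $P$ as in Section V, define

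$$M(r)=\max_{|\zeta|\le r}\Lambda(1-P(\zeta)),\qquad \Phi_{1-P(\zeta)}(t,\tau)=\sum_{m\ge0}c_m(t,\tau)\zeta^m.$$

The matrices $c_m$ are real. By subharmonicity, $M$ is nondecreasing and convex in $\log r$ [20], and it is negative for $r<\varrho_P$.

If $\varrho_P<\infty$, convexity gives $M(\varrho_P)=0$ and $M(r)>0$ for $r>\varrho_P$. It also shows that $M'(r)$ exists and is positive at all but countably many $r>\varrho_P$. For $P(\zeta)=\zeta$ we have $\varrho_P=\rho$, so $\Lambda(0)>0$ implies $M(1)>0$ and $\rho<1$.

**Lemma 2.** *Let $r>\varrho_P$ be a point of differentiability of $M$, and put $V=rM'(r)>0$. Let $\xi(\zeta)=\sum_j\xi_j\zeta^j$ have coefficients in $\mathbb R^d$ and radius of convergence greater than $r$. Write*

$$\Phi_{1-P(\zeta)}(t,0)\,\xi(\zeta)=\sum_pg_p(t)\zeta^p.$$

*For almost every $s(0)$, every choice of $\xi_1,\xi_2,\dots$, and Lebesgue-almost every $\xi_0$,*

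$$\max_p|g_p(t)|r^p=e^{M(r)t+o(t)},$$

*and every maximizing index satisfies $p(t)=Vt+o(t)$.*

*Proof.* Choose $\zeta_0$ with $|\zeta_0|\le r$ and $\Lambda(1-P(\zeta_0))=M(r)$. By Oseledets' theorem [16], every vector outside a proper complex subspace of $\mathbb C^d$ has growth exponent $M(r)$ under $\Phi_{1-P(\zeta_0)}$. That subspace cannot contain $\mathbb R^d$, so $\xi(\zeta_0)$ avoids it for almost every $\xi_0$. Hence

$$\sum_p|g_p(t)|r^p\ge e^{M(r)t+o(t)}. \tag{A1}$$

For each rational $k$ of small modulus, Lemma 1 and Cauchy's estimate on $|\zeta|=re^k$ give, uniformly in $p$,

$$|g_p(t)|r^p\le e^{-kp}\,e^{M(re^k)t+o(t)}. \tag{A2}$$

Given $\beta>0$, choose a small rational $k>0$ with $M(re^{\pm k})<M(r)\pm kV+k\beta$. Sum (A2) with parameter $k$ over $p\ge(V+\beta)t$, and with parameter $-k$ over $p\le(V-\beta)t$. Both sums have exponential rate strictly below $M(r)$.

By (A1), one of the remaining $O(t)$ terms is at least $e^{M(r)t+o(t)}$. The maximum is therefore attained among those terms for large $t$. The case $k=0$ of (A2) gives the matching upper bound. Since $\beta$ was arbitrary, $p(t)/t\to V$. ∎

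## Appendix B: Transient growth as it relates to nonlinear escape

Let $U(t,\tau)$ be the propagator of the linear part of (4). For a vector $w$ with positive entries, put $\|y\|_w=\max_i|y_i|/w_i$.

**Lemma 3.** *Suppose that $E$ is positive and continuous, $E(0)=1$, and*

$$\|U(t,\tau)\|_w\le A\,E(t)/E(\tau)\qquad(0\le\tau\le t). \tag{B1}$$

*Let $\alpha>0$, $F(t)=E(t)e^{\alpha t}$, and $\eta\le\eta_0:=\min\{1,\alpha/(40Ab)\}$.*

*(a) If $F(t)\to0$ and $Q=\sup F$, then*

$$R_\eta(L)\ge\frac{\eta}{AQ}\,\frac{\min_iw_i}{\max_iw_i}.$$

*(b) Let $v\neq0$ be real, let $u(t)=U(t,0)v$, and fix $T\ge0$. Let $(t_*,i_*)$ maximize*

$$\Psi(t,i)=\frac{|u_i(t)|^2}{w_iF(t)}$$

*over $0\le t\le T$ and all followers $i$. Then, for every $i$ with $u_i(T)\ne0$,*

$$R_\eta(L;v)\le\frac{2\eta\|v\|}{|u_{i_*}(t_*)|}\le\frac{2\eta A\,\|v\|\,\|v\|_w\,w_iF(T)}{|u_i(T)|^2}. \tag{B2}$$

*Proof.* (a) While $\|y\|\le\eta$, we have $\|q\|_w\le b\eta\|y\|_w$. Variation of constants and Gronwall's inequality give

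$$\|y(t)\|_w\le AE(t)e^{Ab\eta t}\|y(0)\|_w\le AF(t)\|y(0)\|_w.$$

If $\|y(0)\|$ is below the stated radius, then $\|y(t)\|<\eta F(t)/Q$. The solution therefore never reaches size $\eta$, and it tends to zero.

(b) Rescale $v$ so that $|u_{i_*}(t_*)|=2\eta$, and let $\Psi_*$ be the maximum of $\Psi$. Suppose that $y(0)=v$ is safe, and put $\Delta=y-u$.

At each node and time, either $|y_j|\le2|u_j|$ or $|y_j|\le2|\Delta_j|$. Since $|y_j|\le\eta$,

$$|y_j|^2\le4|u_j|^2+2\eta|\Delta_j|.$$

Thus $\|q\|_w\le4b\Psi_*F+2b\eta\|\Delta\|_w$ on $[0,T]$. The function $Y=\|\Delta\|_w/E$ then satisfies

$$Y(t)\le\int_0^t\big(4Ab\Psi_*e^{\alpha\tau}+2Ab\eta\,Y(\tau)\big)\,d\tau.$$

Because $2Ab\eta\le\alpha/2$, Gronwall's inequality gives $Y(t)\le(8Ab/\alpha)\Psi_*e^{\alpha t}$. At the maximizer this reads

$$|\Delta_{i_*}(t_*)|\le\frac{8Ab}{\alpha}|u_{i_*}(t_*)|^2\le\frac45\eta.$$

Hence $|y_{i_*}(t_*)|\ge6\eta/5$, a contradiction. This proves the first inequality in (B2).

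For the second, (B1) gives $|u_{i_*}(t_*)|\le Aw_{i_*}F(t_*)\|v\|_w$. Therefore $\Psi(T,i)\le\Psi_*\le A\|v\|_w|u_{i_*}(t_*)|$. ∎

## Appendix C: Proofs of the general results

### 1. Proof of Theorem 1

If $\Gamma$ encloses the spectrum of $B$, then

$$U(t,\tau)=\frac1{2\pi i}\oint_\Gamma(zI-B)^{-1}\otimes\Phi_z(t,\tau)\,dz. \tag{C1}$$

Indeed, the right side is the identity at $t=\tau$. It solves the linearized equation because $z(zI-B)^{-1}=I+B(zI-B)^{-1}$ and $\Phi_z$ is entire.

(a) Apply Lemma 1 on $\Gamma$ with a negative exponent $\lambda=-2\alpha$. By (C1), estimate (B1) holds with $w=\mathbf 1$ and $A=C'/\epsilon$. Lemma 3(a), used at tolerance $\min(\eta,\eta_0)$, gives (5).

(b) For any $\lambda>\Lambda_{\mathcal F}$, the open set $\{\Lambda<\lambda\}$ contains $\Sigma_{\mathcal F}$. Choose a finite union of polygonal contours in this set that encloses $\Sigma_{\mathcal F}$. On these contours the continuous function $\inf_{\mathcal F}\epsilon_L$ has a positive minimum.

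By (C1) and Lemma 1, estimate (B1) holds throughout $\mathcal F$ with $w=\mathbf 1$, a common constant $A$, and $E(t)=e^{\lambda t+o(t)}$. If $\Lambda_{\mathcal F}<0$, take $\lambda=-2\alpha<0$ and apply Lemma 3(a).

(c) Use the same estimate with $\lambda=\frac54\Lambda_{\mathcal F}$, and take $\alpha=\frac14\Lambda_{\mathcal F}$. This fixes $\eta_0$. Choose $z_0\in\Sigma_{\mathcal F}$ with $\Lambda(z_0)=\Lambda_{\mathcal F}$.

Fix $T$, and let $\xi$ be a unit vector attaining $|\Phi_{z_0}(T,0)|$. There are networks in $\mathcal F$ and unit vectors $a$ for which $\|(B-z_0I)a\|$ is arbitrarily small. The function $a\otimes\Phi_{z_0}(t,0)\xi$ solves the linearized equation up to the residual

$$(B-z_0I)a\otimes H\Phi_{z_0}(t,0)\xi.$$

By variation of constants and the uniform bound (B1), its value at $T$ is arbitrarily close to $U(T,0)(a\otimes\xi)$. Taking a real or imaginary part, we obtain a network and a real $v$ with $\|v\|\le1$ and $\|u(T)\|\ge\frac13|\Phi_{z_0}(T,0)|$. Now (B2) gives

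$$\inf_{\mathcal F}R_\eta\le\frac{18\eta AF(T)}{|\Phi_{z_0}(T,0)|^2}=e^{-\Lambda_{\mathcal F}T/2+o(T)}.$$

Let $T\to\infty$. ∎

### 2. Proof of Proposition 2

Equation (4) holds with $x_0(t)$ in place of $s(t)$, and $|\dot x_0-f(x_0)|\le D|H|\,\|y\|$.

For each $z\in\Gamma$ there is a time $T_z$ with $\max_K|\Phi_z(T_z,0)|<1/4$. By continuity and compactness, finitely many such times serve all of $\Gamma$. The weaker bound $1/2$ persists along every curve that starts in a small bounded neighborhood $O$ of $K$ and has $|\dot x-f(x)|$ sufficiently small.

A compact asymptotically stable set is stable under persistent disturbances [21]: curves that start in $K$ and have sufficiently small $|\dot x-f(x)|$ remain in $O$.

Consequently there are $\eta_1,\alpha,C>0$, independent of $L$, such that the propagators along $x_0(t)$ obey

$$|\Phi_z(t,\tau)|\le Ce^{-2\alpha(t-\tau)}\qquad(z\in\Gamma)$$

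for as long as $\|y\|\le\eta_1$. Choose $b$ to be valid on $O$. Formula (C1) and the proof of Lemma 3(a), at tolerance $\min(\eta,\eta_0,\eta_1)$, now give (5). ∎

### 3. A weighted estimate

Suppose that $N=P(X)$, where $X$ is nilpotent and has nonnegative entries. Substituting $X$ into the power series for $\Phi$ gives

$$U(t,\tau)=\sum_mX^m\otimes c_m(t,\tau). \tag{C2}$$

Let $0<r_1<r_2<\varrho_P$. Lemma 1 and Cauchy's estimate give $|c_m(t,\tau)|\le Cr_2^{-m}E(t)/E(\tau)$, with $E(t)=e^{-2\alpha t+o(t)}$ for some $\alpha>0$. If $Xw\le r_1w$ entrywise, then $\|X\|_w\le r_1$. Summing (C2), we conclude that

$$Xw\le r_1w\quad\Longrightarrow\quad\text{(B1) holds, with }F(t)=e^{-\alpha t+o(t)}. \tag{C3}$$

Here $A,\alpha,F$, and hence $Q$ and $\eta_0$, are independent of $X$, $w$ and $n$.

### 4. Proof of Theorem 2

The off-diagonal entries of $N$ are nonnegative, and

$$0=\operatorname{tr}N^2=\sum_iN_{ii}^2+\sum_{i\ne j}N_{ij}N_{ji}.$$

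So the diagonal vanishes and $N\ge0$. The row sums are $1+L_{i0}\le1$, so $\|N^m\|$ is nonincreasing in $m$. We use (C3) with $P(\zeta)=\zeta$ and $X=N$.

*Lower bound.* Choose $r_-<r_1<\rho$ and put $w=\sum_mr_1^{-m}N^m\mathbf 1$. Then $Nw\le r_1w$ and

$$1\le w_i\le\frac{G_L(r_-)}{1-r_-/r_1}.$$

Apply Lemma 3(a).

*Upper bound.* If $r_+\ge1$, then $G_L(r_+)=1$ and the bound $R_\eta\le\eta$ suffices. Otherwise choose $r_1<\rho<r$ and $\beta\in(0,1)$, with $M$ differentiable at $r$, so that $\theta=r^2/r_1$ satisfies $\theta^{1-\beta}\le r_+<1$.

Apply Lemma 2 to a suitable constant unit vector $\xi_0$, at time $T=(1-\beta/2)m/V$. There is $m_0$, independent of the network, such that each $m\ge m_0$ admits an index $p$ with

$$(1-\beta)m\le p\le m,\qquad |c_p(T,0)\xi_0|\ge r^{-p}.$$

Suppose $N^m\ne0$. Choose $i$ with $(N^p\mathbf 1)_i=\|N^p\|$, and let $a$ be the indicator vector of the level $p$ steps upstream of $i$. By layering, $(N^ka)_i$ equals $\|N^p\|$ for $k=p$ and vanishes otherwise. For $\sigma>0$, take

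$$v=a\otimes\xi_0,\qquad w=\sum_kr_1^{-k}N^k(a+\sigma\mathbf 1).$$

Then $Nw\le r_1w$, $\|v\|=1$ and $\|v\|_w\le1$. By (C2), $|u_i(T)|\ge\|N^p\|r^{-p}$. Also $w_i\to r_1^{-p}\|N^p\|$ as $\sigma\downarrow0$. Thus (B2) gives

$$R_\eta(L)\le2\eta AQ\,\frac{\theta^p}{\|N^p\|}\le2\eta AQ\,\frac{r_+^m}{\|N^m\|}.$$

For $m<m_0$, the same bound with constant $r_+^{-m_0}$ in place of $2AQ$ follows from $R_\eta\le\eta$. Minimizing over $m$ completes the proof. ∎

### 5. Proof of Theorem 3

Use (C3) with $X=S$ and $w_{p+1}=r_1^{-p}$ for $0\le p<n$.

*Lower bounds.* If $\varrho_P>1$, take $r_1=1$ and apply Lemma 3(a). If $\varrho_P\le1$, the same lemma and monotonicity in $\eta$ give $R_\eta(L_n)\ge c(\eta,r_1)r_1^n$ for every $r_1<\varrho_P$. This proves the lower bound in (6). Since both radii are at most $1$, it also settles the case $\varrho_P=1$.

*Upper bound.* Let $\varrho_P<1$. Fix $r_1\in(\varrho_P^2,\varrho_P)$ once and for all, which fixes $\alpha$, $F$ and $\eta_0$. Let $r\in(\varrho_P,\sqrt{r_1})$ be any point of differentiability of $M$, and put $\kappa=r_1/r^2>1$.

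Set $\xi_j=v_{j+1}$. Almost surely, $\xi(\zeta)$ has radius of convergence $1$, Lemma 2 applies, and $\|v^{(n)}\|=e^{o(n)}$. By (C2), the linear solution starting from $v^{(n)}$ is $u_{p+1}(t)=g_p(t)$ for $p<n$.

Choose $T=(1-\beta_n)n/V$, with $\beta_n\downarrow0$ slowly enough that $p(T)\le n-1$ for large $n$. Then $p(T)=n-o(n)$. Uniformly for $t\le T$ and $p<n$,

$$\Psi(t,p+1)=\frac{\big(|g_p(t)|r^p\big)^2\kappa^p}{F(t)}\le\kappa^p\,e^{(2M(r)+\alpha)T+o(n)}.$$

Evaluating at $t=T$ and $p=p(T)$ gives

$$\Psi_*\ge\kappa^n\,e^{(2M(r)+\alpha)T+o(n)}.$$

Since $\kappa>1$, the maximizing node $i_*=p_*+1$ satisfies $p_*=n-o(n)$. Moreover, $F(t_*)\ge e^{-\alpha T+o(n)}$ and $M(r)>0$. Therefore

$$|u_{i_*}(t_*)|^2=\Psi_*\,r_1^{-p_*}F(t_*)\ge r^{-2n}e^{o(n)}.$$

The first inequality in (B2) yields $R_\eta(L_n;v^{(n)})\le r^ne^{o(n)}$. Because $\eta_0$ does not depend on $r$, we may let $r\downarrow\varrho_P$ along a sequence. Together with $R_\eta(L_n)\le R_\eta(L_n;v^{(n)})$, this proves (6). ∎

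## Appendix D: Basins of the examples

### 1. Proof of Theorem 4

For system (1), $\Lambda(1-P(\zeta))=-\rho+h\operatorname{Re}P(\zeta)$. On the closed unit disc,

$$\operatorname{Re}\tfrac34\zeta\le\tfrac34<\tfrac78,\qquad -\operatorname{Re}\tfrac12(\zeta+\zeta^2)\le\tfrac9{16}<\tfrac58.$$

The second bound follows from the maximum principle and $\min_{|x|\le1}(x^2+x/2-1/2)=-9/16$. Theorem 3 now gives the entries equal to $1$ for $N_1$ and $N_2$. Theorem 2 gives those for the broom.

In each remaining case, substitute $y_i\mapsto(-1)^iy_i$ if $h=-1$. The system becomes

$$\dot y_i=y_i^3-\rho y_i+(Ny)_i,\qquad N\ge0,\quad\|N\|\le1.$$

If $\|y\|>2$, a largest component satisfies $\frac{d}{dt}|y_i|\ge|y_i|^3-2|y_i|>0$. Every orbit in the basin therefore has $\|y(t)\|\le2$ for all $t\ge0$.

Take two points of the basin that differ only in their first coordinate, by $\ell>0$. The difference of their orbits solves $\dot\Delta=(N-\rho I+D(t))\Delta$, where $D(t)$ is diagonal and nonnegative. Comparison for cooperative systems gives, for every $i$ and $m\ge1$,

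$$4\ge\Delta_i(t)\ge\ell\,(N^m)_{i1}\frac{t^me^{-\rho t}}{m!}.$$

Take $t=m/\rho$ and use $m!\le e\,m^{m+1/2}e^{-m}$. Then

$$\ell\le\frac{4e\sqrt m\,\rho^m}{\max_i(N^m)_{i1}}.$$

For the chain and $N_1$, take $m=n-1$. The denominators are $1$ and $(3/4)^m$, respectively. For $N_2$, take $m=\lfloor(n-1)/2\rfloor$. The first column of $N_2^m$ then has $m+1$ nonzero entries summing to one, so the denominator is at least $1/(m+1)$.

In every remaining case, $\ell\le Ce^{-cn}$. Each section of the basin parallel to the first axis has at most this length, so Fubini's theorem gives $S_{\mathcal B}(\delta)\le Ce^{-cn}/\delta$. ∎

### 2. Proof of Proposition 1

The construction is a network version of the feedback mechanism in [11]. Fix $0<\rho<1$, and take $f(x)=x^2+(1-\rho)x$, $H=1$ and $s=0$. Then

$$\dot y_i=y_i^2-\rho y_i+(Ny)_i,\qquad \Lambda(z)=-\rho+\operatorname{Re}(1-z).$$

Use $n=m+2$ followers $y_1,\dots,y_m,y_+,y_-$, with

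$$(Ny)_1=\tfrac12(y_++y_-),\qquad(Ny)_j=y_{j-1}\ \ (2\le j\le m),\qquad(Ny)_\pm=\pm y_m.$$

Put $p=(y_++y_-)/2$ and $q=(y_+-y_-)/2$. In the coordinates $(p,y_1,\dots,y_m,q)$, the matrix $N$ is a shift, so the network is optimal. Since $\|N\|=1$ and $N^n=0$, the Neumann series on the circle $|z-1|=r<\rho$ gives

$$\epsilon\ge(1-r)r^n.$$

The new variables obey

$$\dot p=-\rho p+p^2+q^2,\qquad\dot q=-\rho q+2pq+y_m.$$

Start from $y_1=\delta>0$, with all other coordinates zero. Then $p$, $q$ and $y_1,\dots,y_m$ stay nonnegative.

Suppose that the solution is bounded. Denote Laplace transforms at $\nu>0$ by hats, and put $\theta=\rho+\nu$. Dropping nonnegative terms and using the Cauchy–Schwarz inequality gives

$$\theta\hat y_1\ge\delta+\hat p,\qquad\theta\hat y_j\ge\hat y_{j-1},\qquad\theta\hat q\ge\hat y_m,\qquad\theta\hat p\ge\nu\hat q^{\,2}.$$

Hence $\theta^{m+1}\hat q\ge\delta+\nu\hat q^{\,2}/\theta$. This quadratic inequality has a real solution only if

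$$\delta\le\frac{\theta^{2n-1}}{4\nu}.$$

The basin radius is at most this quantity. Given $\sigma<2$, choose $r$ close to $\rho$ and $\nu$ small, so that $\theta^2<r^\sigma$. The basin radius divided by $\epsilon^\sigma$ then tends to zero. ∎
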